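\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\row}[1]{\|#1\|_{2,\infty}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\bf A Short Proof for Robust Matrix Completion\\ with Heavy-tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

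\begin{abstract}
This paper gives a short proof of the guarantee of Wang and Fan for matrix completion with finite-variance noise: gradient descent on the Huber loss, started from a truncated spectral estimate, converges linearly to the minimax error. The main device is a leave-one-out sequence in which the omitted row is imputed by regression on the other rows. Such a sequence satisfies an exact linear constraint at every step. This reduces the analysis to one contraction lemma and an induction on two distances, and the only non-elementary input is the matrix Bennett--Bernstein inequality. Our conditions on sample size, maximal noise and step size are weaker than the original ones. The original statement needs one correction. We prove it for every noise level above an explicit threshold $\sigma_0\le\|M^\star\|_\infty/\sqrt n$, and show by example that it is false below a constant multiple of $\sigma_0$. If the Huber parameter decreases along the iterations, the same proof gives the minimax error at every noise level.
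\end{abstract}

\tableofcontents

\section{Introduction}

Recommender systems and many other applications call for estimating a large matrix from a small, noisy sample of its entries. In the standard model of \emph{matrix completion}, the target $M^\star\in\R^{n\times n}$ has rank $r$ and the data are
\[
M_{ij}=M^\star_{ij}+\varepsilon_{ij},\qquad (i,j)\in\Omega,
\]
where $\Omega$ contains each index with probability $p$. Least squares is unreliable when the noise has only two moments. For this setting, \citet{WF} proposed running gradient descent on
\begin{equation}\label{eq:obj}
f(X,Y)=\frac1{2p}\sum_{(i,j)\in\Omega}\rho_\tau\big((XY^\top)_{ij}-M_{ij}\big)+\frac18\fro{X^\top X-Y^\top Y}^2,\qquad X,Y\in\R^{n\times r},
\end{equation}
where $\rho_\tau$ is the Huber loss. Their main theorem asserts linear convergence to an error of the same order as under Gaussian noise. This paper is about the proof of that theorem.

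\subsection{Comparison with prior theory}

\paragraph{Complexity of prior proofs.}
The objective \eqref{eq:obj} is well conditioned only where every row of the factors is accurate, and the algorithm does nothing to enforce this. Following \citet{MWCC}, one compares the iterates with auxiliary sequences that do not see one row or column of the data. The omitted row of each auxiliary sequence then needs its own error recursion. That recursion depends on how the aligning rotation changes between steps, which in \citet{WF} depends in turn on the imbalance $X^\top X-Y^\top Y$. Their argument tracks five quantities through eighteen lemmas. It also imports a Hessian bound from \citet{CLL}, a contraction estimate from \citet{CCFMY}, and perturbation results from \citet{MWCC} and \citet{YCF}. Two questions follow.
\begin{enumerate}
\item \emph{Can the auxiliary sequences be chosen so that the omitted row needs no analysis?}
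\item \emph{For which noise levels is the error proportional to the noise, with high probability?}
\end{enumerate}

\paragraph{Our contribution.}
We fill in the omitted row with its least-squares prediction from the other rows, using the true singular vectors as regressors. Let $\Pi$ be the projection away from the true singular subspaces. The $l$th auxiliary sequence then satisfies
\[
e_l^\top\Pi F^{t,(l)}=0\qquad\text{for all }t\ge0 .
\]
This identity is exact and invariant under rotations. It removes the recursion for the omitted row, the analysis of the rotations and the balancing estimate. It also reduces the row-wise analysis of the initialization to a few lines. Table~\ref{tab} compares the two proofs.

As for the second question, the theorem of \citet{WF} is stated for arbitrarily small noise, and in that generality it is false. We prove all of its conclusions when the noise level is at least the small quantity $\sigma_0$ in \eqref{eq:sigma0}. Proposition~\ref{prop} shows that this restriction cannot be relaxed by more than a constant factor. Theorem~\ref{thm:decay} removes it by a minor change to the algorithm.

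\begin{table}[t]
\centering
\caption{The two analyses of the same algorithm. Constant factors are omitted.}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
 & \citet{WF} & This paper\\
\midrule
Quantities in the induction & 5 & 2\\
Lemmas & 18 & 6\\
Imports earlier matrix completion analyses & yes & no\\
Lower bound on $np$ & $\kappa^6\mu^2r^4\log^2n$ & $\kappa^4\mu^2r^3\log^2n$\\
Upper bound on $\sigma\sqrt{n/p}/\sigma_{\min}$ & $(\kappa^2\sqrt\mu\,r\log n)^{-1}$ & $(\kappa\sqrt\mu\,r\log n)^{-1}$\\
Upper bound on $\eta\sigma_{\max}$ & $(\mu\kappa^3r^2\log n)^{-1}$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper organization and notation}

Section~\ref{sec:main} states the results and Section~\ref{sec:prior} discusses earlier work. Section~\ref{sec:proof} derives the main theorem from three lemmas, and Section~\ref{sec:disc} lists open points. The appendices contain all remaining proofs.

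We write $\|B\|$, $\fro B$, $\|B\|_*$, $\|B\|_\infty$ and $\row B$ for the spectral norm, the Frobenius norm, the nuclear norm, the largest absolute entry and the largest row norm. The entrywise product is $\circ$. We set $\delta_{ij}=1$ if $(i,j)\in\Omega$ and $\delta_{ij}=0$ otherwise, and $\mathcal P_\Omega(B)=(\delta_{ij}B_{ij})_{ij}$. The \emph{dilation} of $B$ is
\[
\cS(B)=\begin{bmatrix}0&B\\B^\top&0\end{bmatrix}.
\]
A matrix $F\in\R^{2n\times r}$ has upper block $X$ and lower block $Y$, written $F=[X;Y]$. The pseudometric $\dist(F,G)$ is the minimum of $\fro{FR-G}$ over orthogonal $R\in\R^{r\times r}$. Finally, $a\lesssim b$ and $a=O(b)$ mean that $a$ is at most a constant times $b$, and $a\ll b$ means that this constant is sufficiently small.

\section{Robust matrix completion and main results}\label{sec:main}

\subsection{Model and algorithm}

\paragraph{Model.}
Let $M^\star=U^\star\Sigma^\star V^{\star\top}$ be a compact SVD, with extreme singular values $\sigma_{\max}\ge\sigma_{\min}>0$ and $\kappa=\sigma_{\max}/\sigma_{\min}$. Put $F^\star=[X^\star;Y^\star]=[U^\star;V^\star](\Sigma^\star)^{1/2}$.

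\begin{assumption}\label{ass}
The variables $\delta_{ij},\varepsilon_{ij}$, $1\le i,j\le n$, are mutually independent, and the following hold.
\begin{enumerate}
\item \textbf{(Sampling)} $\PP(\delta_{ij}=1)=p$.
\item \textbf{(Noise)} $\EE\varepsilon_{ij}=0$ and $\EE\varepsilon_{ij}^2\le\sigma^2$.
\item \textbf{(Incoherence)} $\max\{\row{U^\star},\row{V^\star}\}\le\sqrt{\mu r/n}$.
\end{enumerate}
\end{assumption}

\paragraph{Algorithm.}
The Huber loss is determined by $\rho_\tau(0)=0$ and $\rho_\tau'(x)=\psi_\tau(x)=\max\{-\tau,\min\{x,\tau\}\}$. Fix any constant $C_\tau\ge2$, on which all later constants may depend, and set
\[
\tau=C_\tau\big(\|M^\star\|_\infty+\sigma\sqrt{np}\big).
\]
The algorithm of \citet{WF} has two stages.
\begin{itemize}
\item \emph{Spectral initialization.} Compute the top-$r$ SVD $U^0\Sigma^0V^{0\top}$ of $M^0=p^{-1}\mathcal P_\Omega(\psi_\tau(M))$, where $\psi_\tau$ acts entrywise. Set $F^0=[U^0;V^0](\Sigma^0)^{1/2}$.
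\item \emph{Gradient descent.} For $0\le t<t_0$, set $F^{t+1}=F^t-\eta\nabla f(F^t)$.
\end{itemize}
Throughout, we take
\[
0\le\eta\le\frac1{3\sigma_{\max}},\qquad t_0=O(n^5),\qquad \rho=1-\frac{\eta\sigma_{\min}}{20}.
\]
Let $H^t$ be an orthogonal matrix with $\fro{F^tH^t-F^\star}=\dist(F^t,F^\star)$.

\subsection{Theoretical guarantees}

We begin with the case of bounded $\kappa$, $\mu$ and $r$.

\begin{theorem}\label{thm:simple}
Let Assumption~\ref{ass} hold with $\kappa,\mu,r=O(1)$. Suppose that, for a large constant $C$ and a small constant $c>0$,
\[
n^2p\ge Cn\log^2n\qquad\text{and}\qquad \|M^\star\|_\infty\sqrt{\frac{\log n}{n^2p}}\le\sigma\le\frac{c\,\sigma_{\min}}{\log n}\sqrt{\frac pn}.
\]
There are constants $C_0,C_1$ such that, with probability $1-O(n^{-3})$, for all $t\le t_0$,
\begin{align*}
\dist(F^0,F^\star)&\le C_0\frac{\sigma+\|M^\star\|_\infty}{\sigma_{\min}}\sqrt{\frac np}\,\fro{F^\star},\\
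\dist(F^t,F^\star)&\le\rho^t\dist(F^0,F^\star)+C_1\frac{\sigma}{\sigma_{\min}}\sqrt{\frac np}\,\fro{F^\star}.
\end{align*}
\end{theorem}

This is a special case of the next theorem, which lets $\kappa,\mu,r$ grow and puts no lower bound on $\sigma$. Define
\begin{equation}\label{eq:sigma0}
\sigma_0=\|M^\star\|_\infty\sqrt{\frac{\log n}{np}}\;\frac{\row{F^\star}}{\fro{F^\star}}\;\le\;\|M^\star\|_\infty\sqrt{\frac{\kappa\mu\log n}{n^2p}} .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Suppose that, for a large constant $C$ and a small constant $c>0$,
\begin{equation}\label{eq:cond}
n^2p\ge C\kappa^4\mu^2r^3n\log^2n\qquad\text{and}\qquad\sigma\sqrt{\frac np}\le\frac{c\,\sigma_{\min}}{\kappa\sqrt\mu\,r\log n}.
\end{equation}
There are constants $C_0,C_1$ such that, with probability $1-O(n^{-3})$, for all $t\le t_0$,
\begin{align}
\dist(F^0,F^\star)&\le C_0\sqrt\kappa\,\frac{\sigma+\|M^\star\|_\infty}{\sigma_{\min}}\sqrt{\frac np}\,\fro{F^\star},\label{eq:init}\\
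\dist(F^t,F^\star)&\le\rho^t\dist(F^0,F^\star)+C_1\frac{\max\{\sigma,\sigma_0\}}{\sigma_{\min}}\sqrt{\frac np}\,\fro{F^\star},\label{eq:conv}\\
\row{F^tH^t-F^\star}&\lesssim\sqrt{\kappa r}\,\frac{\sigma+\|M^\star\|_\infty}{\sigma_{\min}}\sqrt{\frac np}\,\log n\,\row{F^\star}.\label{eq:rowerr}
\end{align}
\end{theorem}

Under \eqref{eq:cond} one has $\sigma_0\le\|M^\star\|_\infty/\sqrt n$. For $\sigma\ge\sigma_0$, Theorem~\ref{thm:main} contains Theorems~1 and~2 of \citet{WF}, together with the row-wise bound of their Remark~2.\footnote{All comparisons are with the arXiv version of June 2022. We read $t_0=O(n^{-5})$ in its Theorem~2 as $O(n^5)$.}

\begin{remark}\label{rem}
For every $\sigma\ge0$ allowed by \eqref{eq:cond} and every $\beta\in(0,1)$, the proof also gives \eqref{eq:conv} with $8\sigma/\sqrt\beta$ in place of $C_1\max\{\sigma,\sigma_0\}$, with probability $1-\beta-O(n^{-3})$.
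\end{remark}

The original statement has $\sigma$ in place of $\max\{\sigma,\sigma_0\}$, with failure probability $O(n^{-3})$. This cannot hold for very small $\sigma$. Since $\tau\ge\|M^\star\|_\infty$, noise values far larger than $\sigma$ then escape truncation.

\begin{proposition}\label{prop}
For every $L\ge1$ there is $c_L\in(0,1)$ such that the following holds for all large $n$. Let $M^\star=\mathbf 1\mathbf 1^\top/n$, so that $\kappa=\mu=r=\sigma_{\min}=1$. Let $np\ge C\log^2n$, $1/n\le\eta\le1/3$ and $e^{-n}\le\sigma\le c_L\sigma_0$. Then there is i.i.d.\ symmetric noise of variance $\sigma^2$ for which, with probability at least $1/n$,
\[
\dist(F^t,F^\star)>\rho^t\dist(F^0,F^\star)+L\sigma\sqrt{n/p}\,\fro{F^\star}\qquad\text{at }t=n^3 .
\]
\end{proposition}

In \citet{WF}, the missing term is lost in the proof of their Lemma~2. There a bound on the truncated noise matrix is reused without its $\|M^\star\|_\infty$ part. Their intended conclusion, an error floor proportional to $\sigma$ at every noise level, does hold if the threshold decreases.

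\begin{theorem}\label{thm:decay}
In the setting of Theorem~\ref{thm:main}, keep the initialization and compute $F^{t+1}$ with the Huber parameter $\tau_t=C_\tau(\rho^t\|M^\star\|_\infty+\sigma\sqrt{np})$. With probability $1-O(n^{-3})$, the bound \eqref{eq:init} holds and, for all $t\le t_0$,
\[
\dist(F^t,F^\star)\le\rho^t\dist(F^0,F^\star)+C_1\frac{\sigma+\rho^t\sigma_0}{\sigma_{\min}}\sqrt{\frac np}\,\fro{F^\star}.
\]
\end{theorem}

\section{Prior arts}\label{sec:prior}

Convex estimators for matrix completion with heavy-tailed noise are studied by \citet{EG}, \citet{Minsker}, \citet{FWZ} and \citet{LW}. The tuning of a Huber parameter against truncation bias is developed by \citet{SZF}. The mechanism behind Proposition~\ref{prop} is the one that gives the sample mean poor deviation bounds under two moments \citep{Catoni}.

Our proof belongs to the leave-one-out tradition. For eigenvectors, see \citet{ZB} and \citet{AFWZ}. For iterative matrix completion, see \citet{MWCC}, \citet{DC}, \citet{CLL}, \citet{CCFMY} and \citet{MF}. The plan of combining local contraction with auxiliary sequences is that of \citet{MWCC}, and its use for \eqref{eq:obj} is due to \citet{WF}. More recently, \citet{CX} analyze general losses through a penalty that vanishes on aligned iterates, and \citet{HG} treat exponential-family models after an added refinement stage. We know of no other proof of the theorem considered here, and we have not seen the imputed sequences of Section~\ref{sec:loo} elsewhere.

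Several other ingredients are known, and we reprove them in the form we need.
\begin{itemize}
\item The curvature calculation \eqref{eq:hess} is a version of those in \citet{Tu}, \citet{ZL} and \citet{CLL}. The role of its antisymmetric term is made explicit by \citet{CX}.
\item Inequality \eqref{eq:schur} is of the type used by \citet{BJ} and \citet{CL}.
\item Splitting a row-wise error along the true subspace and its complement appears in \citet{CTP} and \citet{DS}. Our imputation formula is the deleted residual of linear regression \citep{Allen}.
\item Lemma~\ref{lem:pert} combines the arguments of \citet{DK} and \citet{HW}.
\item Decreasing thresholds are familiar from robust PCA \citep{Net}. See \citet{WW} for a leave-one-out analysis of a thresholding method.
\end{itemize}

\section{Proof of the main theorem}\label{sec:proof}

By rescaling, we assume $\sigma_{\min}=1$ and $\sigma_{\max}=\kappa$ from now on. Put
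\[
\alpha=\max\{\row{U^\star},\row{V^\star}\},\qquad m=n^{-1/2}\max\{\row{M^\star},\row{M^{\star\top}}\},\qquad\nu=\sigma+m,
\]
\[
\gamma=\nu\sqrt{n/p}\,\log n,\qquad d=C_2\sqrt{\kappa r}\,\gamma,\qquad\zeta=\kappa\alpha^2\sqrt{(n\log n)/p}.
\]
Here $\gamma$ will bound the random perturbation and $d$ will be the radius of the local region. Up to the end of the induction, constants hidden in $\lesssim$ do not depend on $C_2$. We first choose $C_2$ large, and then choose $C$ and $1/c$ large in terms of $C_2$.

Note that $\alpha\le\row{F^\star}\le\sqrt\kappa\,\alpha$ and $m\le\kappa\sqrt{\mu r}/n$. The identity $M^\star=M^\star V^\star V^{\star\top}$ gives $m\le\|M^\star\|_\infty\le\sqrt{\mu r}\,m$. Hence
\begin{equation}\label{eq:tau}
\sigma\le\nu,\qquad\max\{2\nu,\sigma\sqrt{np}\}\le\tau\lesssim\nu\sqrt{np}.
\end{equation}
Condition \eqref{eq:cond} implies $\alpha^2\le1/2$ and
\begin{equation}\label{eq:small}
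\sqrt{\kappa\mu r}\,d\le C_2(c+C^{-1/2})\ll1,\qquad \sqrt\kappa\,\alpha^2d\le C_2C^{-1/2}\nu\ll\nu,\qquad\zeta\le C^{-1/2}\ll1 .
\end{equation}

Both stages of the algorithm see the data through a single random function. For $F=[X;Y]$, define
\[
D(F)=M^\star-XY^\top,\qquad E(F)=\cS\Big(p^{-1}\mathcal P_\Omega\big(\psi_\tau(M-XY^\top)\big)-D(F)\Big).
\]
Let $S^\star=\cS(M^\star)$ and $\Gamma(F)=[XX^\top X;\,YY^\top Y]$. Differentiating \eqref{eq:obj} shows that a gradient step is the map
\begin{equation}\label{eq:Phi}
\Phi(F)=F-\eta\nabla f(F)=F-\frac\eta2\Big(\Gamma(F)-\big(S^\star+E(F)\big)F\Big).
\end{equation}
It satisfies $\Phi(FR)=\Phi(F)R$ for orthogonal $R$. The \emph{spectral factor} of a dilation is $\sqrt2\,Q\Lambda^{1/2}$, where $\Lambda$ holds its $r$ largest eigenvalues and $Q$ holds corresponding orthonormal eigenvectors. Thus $F^\star$ is the spectral factor of $S^\star$, and $F^0$ is that of $\cS(M^0)=S^\star+E(0)$.

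\subsection{Local geometry}

Let $\Pi=I_{2n}-\diag(U^\star U^{\star\top},V^\star V^{\star\top})$. Then $\Pi F^\star=0$, $\Pi S^\star=0$ and $\|(I-\Pi)e_l\|\le\alpha$ for all $l$. So every matrix $B$ with $2n$ rows satisfies
\begin{equation}\label{eq:split}
\row B\le\row{\Pi B}+\alpha\|B\|.
\end{equation}
We work in the rotation-invariant region
\[
\cR=\big\{F:\ \dist(F,F^\star)\le2d,\ \ \row{\Pi F}\le2\alpha d\big\}.
\]
If $F\in\cR$ and $\fro{F-F^\star}\le6d$, then \eqref{eq:split} and \eqref{eq:small} give
\begin{equation}\label{eq:region}
\begin{gathered}
\row{F-F^\star}\le8\alpha d,\\
\row F\le2\sqrt\kappa\,\alpha,\qquad\|F\|\le2\sqrt\kappa,\qquad\|D(F)\|_\infty\le24\sqrt\kappa\,\alpha^2d\le\nu .
\end{gathered}
\end{equation}
The second line is rotation invariant, so it holds on all of $\cR$.

\begin{lemma}[Contraction]\label{lem:contr}
With probability $1-O(n^{-10})$, all $F,G\in\cR$ satisfy
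\[
\|E(F)\|\lesssim\gamma\qquad\text{and}\qquad\dist\big(\Phi(F),\Phi(G)\big)\le(1-\eta/10)\dist(F,G).
\]
\end{lemma}

\subsection{Leave-one-out sequences}\label{sec:loo}

For $1\le l\le2n$, let \emph{line $l$} be the collection of variables $(\delta_{ij},\varepsilon_{ij})$ in row $l$ if $l\le n$, and in column $l-n$ otherwise. For fixed $F$, row and column $l$ of $E(F)$ depend only on line $l$, and the other entries do not depend on it. Since $\Pi_{ll}\ge1-\alpha^2\ge1/2$, we may define
\[
q_l=\frac{\Pi e_l}{\Pi_{ll}},\qquad T_l=I-e_lq_l^\top,\qquad E^{(l)}(F)=T_l\,E(F)\,T_l^\top .
\]
The map $T_l$ replaces coordinate $l$ of a vector by its least-squares prediction from the other coordinates, for the design matrix $\diag(U^\star,V^\star)$. It is block diagonal, so $E^{(l)}(F)$ is again a dilation.

The $l$th leave-one-out sequence is obtained by running the algorithm with $E^{(l)}$ in place of $E$. That is, $F^{0,(l)}$ is the spectral factor of $S^\star+E^{(l)}(0)$, with ties broken by a fixed rule, and
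\begin{equation}\label{eq:loo}
F^{t+1,(l)}=G-\frac\eta2\Big(\Gamma(G)-\big(S^\star+E^{(l)}(G)\big)G\Big),\qquad G=F^{t,(l)}.
\end{equation}
Write $b_t=\max_l\dist(F^t,F^{t,(l)})$. The next lemma is purely algebraic.

\begin{lemma}[Imputed sequences]\label{lem:loo}
The following hold for all $t$ and $l$.
\begin{enumerate}
\item[(a)] $E^{(l)}(0)$ and $F^{t,(l)}$ are functions of the data outside line $l$.
\item[(b)] $e_l^\top\Pi F^{t,(l)}=0$. Consequently $\row{\Pi F^t}\le b_t$ and $\row{\Pi F^{t,(l)}}\le2b_t$.
\item[(c)] For all $F,B\in\R^{2n\times r}$, we have $\|E^{(l)}(F)\|\le9\|E(F)\|$ and
\[
\fro{(E(F)-E^{(l)}(F))B}\le2\|e_l^\top E(F)B\|+2\|E(F)\|\big(\alpha\|B\|+\row B\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Spectral initialization}

\begin{lemma}[Base case]\label{lem:init}
With probability $1-O(n^{-9})$, we have $\dist(F^0,F^\star)\le d$ and $b_0\le\alpha d$, and \eqref{eq:init} holds.
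\end{lemma}

\subsection{The induction}\label{sec:ind}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the data outside line $l$. This fixes $G=F^{t,(l)}$, by Lemma~\ref{lem:loo}(a). Bernstein's inequality, in the form of Lemma~\ref{lem:conc}(b) in Appendix~\ref{app:tech}, shows that with probability $1-O(n^{-10})$,
\begin{equation}\label{eq:event}
G\in\cR\quad\Longrightarrow\quad\|e_l^\top E(G)G\|\lesssim\gamma\row G .
\end{equation}
Assume \eqref{eq:event} for all $l\le2n$ and $t\le t_0$, together with the conclusions of Lemmas~\ref{lem:contr} and~\ref{lem:init}. This event has probability $1-O(n^{-4})$. We claim that, for all $t\le t_0$,
\begin{equation}\label{eq:hyp}
\dist(F^t,F^\star)\le d\qquad\text{and}\qquad b_t\le\alpha d .
\end{equation}

The case $t=0$ is Lemma~\ref{lem:init}. If \eqref{eq:hyp} holds at time $t$, then Lemma~\ref{lem:loo}(b) places $F^t$ and every $G=F^{t,(l)}$ in $\cR$. Compare $F^{t+1}=\Phi(F^t)$ with $\Phi(F^\star)$ and with $\Phi(G)$. Lemma~\ref{lem:contr} gives
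\begin{align}
\dist(F^{t+1},F^\star)&\le(1-\eta/10)\dist(F^t,F^\star)+\tfrac\eta2\fro{E(F^\star)F^\star},\label{eq:rec1}\\
\dist(F^{t+1},F^{t+1,(l)})&\le(1-\eta/10)\,b_t+\tfrac\eta2\fro{(E(G)-E^{(l)}(G))G}.\label{eq:rec2}
\end{align}
The last norm in \eqref{eq:rec1} is $O(\gamma\sqrt{\kappa r})$. The last norm in \eqref{eq:rec2} is $O(\gamma\sqrt\kappa\,\alpha)$, by Lemma~\ref{lem:loo}(c), \eqref{eq:event}, \eqref{eq:region} and $\|E(G)\|\lesssim\gamma$. For large $C_2$, these norms are at most $d/10$ and $\alpha d/10$. The two right-hand sides are then at most $\rho d$ and $\rho\alpha d$, which proves \eqref{eq:hyp}.

Iterating \eqref{eq:rec1} yields
\begin{equation}\label{eq:path}
\dist(F^t,F^\star)\le\rho^t\dist(F^0,F^\star)+5\fro{E(F^\star)F^\star}.
\end{equation}
Since $\kappa\mu\log n\le n$, we have $\sqrt{\log n}\,\row{F^\star}\le\fro{F^\star}$. The definitions of $\tau$ and $\sigma_0$ therefore give
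\begin{equation}\label{eq:floor}
\frac\tau p\sqrt{\log n}\,\row{F^\star}\le C_\tau(\sigma+\sigma_0)\sqrt{\frac np}\,\fro{F^\star}.
\end{equation}
Now \eqref{eq:conv} follows from \eqref{eq:path}, \eqref{eq:floor} and Lemma~\ref{lem:conc}(c) with $F=B=F^\star$. Using the second-moment bound of Lemma~\ref{lem:conc} and Markov's inequality instead gives Remark~\ref{rem}. Finally, \eqref{eq:split}, Lemma~\ref{lem:loo}(b) and \eqref{eq:hyp} give $\row{F^tH^t-F^\star}\le2\alpha d$, which implies \eqref{eq:rowerr}.
\end{proof}

\section{Discussion}\label{sec:disc}

Imputing the omitted row turns the row-wise control of the iterates into a consequence of their stability in the Frobenius norm. Some questions are left open.
\begin{itemize}
\item \emph{Sample size.} We do not expect the factor $\kappa^4\mu^2r^3$ to be optimal. Without noise, \citet{CLY} obtain a sample size nearly linear in $\mu r$ for Riemannian methods with a different initialization.
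\item \emph{Tuning.} Both $\tau$ and $\tau_t$ involve unknown parameters. A threshold computed from the same data would need its own leave-one-out comparison.
\item \emph{The threshold $\sigma_0$.} Proposition~\ref{prop} establishes sharpness on an example with $\kappa=\mu=r=1$. We have not determined the exact threshold for each individual $M^\star$.
\end{itemize}

\appendix

\section{Proofs for gradient descent}

\subsection{Proof of Lemma~\ref{lem:contr}}

For matrices of compatible sizes,
\begin{equation}\label{eq:schur}
\fro{(K\circ(B_1B_2^\top))B_3}\le\|K\|\,\row{B_1}\Big(\sum_j\|e_j^\top B_2\|^2\,\|e_j^\top B_3\|^2\Big)^{1/2}.
\end{equation}
Indeed, row $i$ of the matrix on the left is $e_i^\top B_1\sum_jK_{ij}Z_j$ with $Z_j=B_2^\top e_je_j^\top B_3$, and $\sum_i\fro{\sum_jK_{ij}Z_j}^2\le\|K\|^2\sum_j\fro{Z_j}^2$. Taking $B_3$ to be a vector gives $\|K\circ(B_1B_2^\top)\|\le\|K\|\row{B_1}\row{B_2}$.

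We work on the event of Lemma~\ref{lem:samp} and assume $\|E(F^\star)\|\lesssim\gamma$, as in Lemma~\ref{lem:conc}(a). The rest of the proof is deterministic. Rotate $G$ so that $\fro{G-F^\star}\le2d$. Then rotate $F$ so that $\Delta=F-G$ satisfies $\fro\Delta=\dist(F,G)\le4d$. Optimality of the last rotation makes $G^\top\Delta$ symmetric. Both $F$ and $G$ satisfy \eqref{eq:region}.

\paragraph{Step 1: a secant identity.}
The function $\psi_\tau$ is nondecreasing and 1-Lipschitz. Hence
\begin{equation}\label{eq:secant}
E(F)-E(G)=K\circ(FF^\top-GG^\top),\qquad K=\cS\big((1-\theta_{ij}\delta_{ij}/p)_{ij}\big),
\end{equation}
with secant slopes $\theta_{ij}\in[0,1]$. The entries of $D(F)$ and $D(G)$ are bounded by $\nu\le\tau/2$, so we may take $\theta_{ij}=1$ whenever $|\varepsilon_{ij}|\le\tau/2$.

Let $A$ be the matrix in Lemma~\ref{lem:samp}, and let $K_l$ be the diagonal matrix formed from row $l$ of $K$. By that lemma, the symmetric matrix $K-A$ has absolute row sums $O(p^{-1}\log n)$. Since $p^{-1}\log n\le\sqrt{(n\log n)/p}$, the bounds on $A$ pass to $K$:
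\[
\|K\|\lesssim\sqrt{(n\log n)/p},\qquad\|F^{\star\top}K_lF^\star\|\lesssim\zeta .
\]
Moreover, $|K_{lj}|\le2-A_{lj}$ for all $l,j$. The same lemma therefore gives
\begin{equation}\label{eq:absK}
\|F^{\star\top}|K_l|F^\star\|\lesssim\kappa,\qquad\tr|K_l|\lesssim n .
\end{equation}
Apply \eqref{eq:secant} to the pair $(F,F^\star)$, writing $FF^\top-F^\star F^{\star\top}=(F-F^\star)F^\top+F^\star(F-F^\star)^\top$. By \eqref{eq:schur} and \eqref{eq:region},
\[
\|E(F)\|\lesssim\gamma+\nu\sqrt{(n\log n)/p}\lesssim\gamma .
\]
This is the first claim.

\paragraph{Step 2: the random part of the gradient.}
By \eqref{eq:secant},
\[
E(F)F-E(G)G=E(F)\Delta+(K\circ(G\Delta^\top))G+(K\circ(\Delta F^\top))G .
\]
The first term has Frobenius norm $O(\gamma)\fro\Delta$. By \eqref{eq:schur}, the second has Frobenius norm at most $\|K\|\row G^2\fro\Delta\lesssim\zeta\fro\Delta$. Row $l$ of the third is $e_l^\top\Delta\,F^\top K_lG$.

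To bound $F^\top K_lG$, note from \eqref{eq:absK} and \eqref{eq:region} that
\[
\big\||K_l|^{1/2}F^\star\big\|\lesssim\sqrt\kappa,\qquad\big\||K_l|^{1/2}(F-F^\star)\big\|\lesssim\sqrt n\,\alpha d\le\sqrt{\mu r}\,d,
\]
and likewise for $G-F^\star$. Expanding both factors around $F^\star$ gives $\|F^\top K_lG\|\lesssim\zeta+\sqrt{\kappa\mu r}\,d$. Altogether, by \eqref{eq:small},
\[
\fro{E(F)F-E(G)G}\lesssim\big(\gamma+\zeta+\sqrt{\kappa\mu r}\,d\big)\fro\Delta\ll\fro\Delta .
\]

\paragraph{Step 3: the deterministic part.}
The remaining part of $\nabla f$ is $\frac12(\Gamma(F)-S^\star F)$, the gradient of
\[
\tfrac14\fro{XY^\top-M^\star}^2+\tfrac18\fro{X^\top X-Y^\top Y}^2 .
\]
Let $\cH$ be the Hessian of this function at $F^\star$. The segment from $G$ to $F$ lies within $6d$ of $F^\star$. On it, the derivative of the cubic map $\Gamma$ differs from its value at $F^\star$ by $O(\sqrt\kappa\,d)\ll1$ in operator norm. Together with Step~2, this gives
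\begin{equation}\label{eq:lin}
\fro{\nabla f(F)-\nabla f(G)-\cH\Delta}\le\tfrac1{10}\fro\Delta .
\end{equation}

Write $\Delta=[\Delta_X;\Delta_Y]$, $B_X=X^{\star\top}\Delta_X$ and $B_Y=Y^{\star\top}\Delta_Y$. Superscripts s and a denote symmetric and antisymmetric parts. Then
\begin{align}
\langle\Delta,\cH\Delta\rangle&=\tfrac12\fro{\Delta_XY^{\star\top}+X^\star\Delta_Y^\top}^2+\fro{B_X^{\rm s}-B_Y^{\rm s}}^2\notag\\
&=\tfrac12\fro{\Delta(\Sigma^\star)^{1/2}}^2+\langle B_X^{\rm s},B_Y^{\rm s}\rangle-\langle B_X^{\rm a},B_Y^{\rm a}\rangle+\fro{B_X^{\rm s}-B_Y^{\rm s}}^2\notag\\
&\ge\tfrac12\fro\Delta^2-\tfrac14\fro{(F^{\star\top}\Delta)^{\rm a}}^2 .\label{eq:hess}
\end{align}
The last step uses $-\|u-v\|^2\le4\langle u,v\rangle\le\|u+v\|^2$ and $B_X+B_Y=F^{\star\top}\Delta$. The first line holds in every direction and shows that $0\preceq\cH\preceq3\kappa I$.

Since $G^\top\Delta$ is symmetric, $(F^{\star\top}\Delta)^{\rm a}=((F^\star-G)^\top\Delta)^{\rm a}$, which has Frobenius norm at most $2d\fro\Delta$. Hence $\langle\Delta,\cH\Delta\rangle\ge\frac25\fro\Delta^2$. As $0\preceq\eta\cH\preceq I$,
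\[
\fro{\Delta-\eta\cH\Delta}^2\le\fro\Delta^2-\eta\langle\Delta,\cH\Delta\rangle\le(1-\eta/5)^2\fro\Delta^2 .
\]
With \eqref{eq:lin}, this yields $\fro{\Phi(F)-\Phi(G)}\le(1-\eta/10)\fro\Delta$.\qed

\subsection{Proof of Lemma~\ref{lem:loo}}

Since $q_l^\top e_l=1$, we have $T_le_l=0$ and $q_l^\top T_l=0$. Also $\|q_l\|^2=1/\Pi_{ll}\le2$, and $q_l$ is supported on the block of $n$ coordinates that contains $l$.

(a) Because $T_le_l=0$, the matrix $T_lE(F)T_l^\top$ does not involve row or column $l$ of $E(F)$. So the function $E^{(l)}(\cdot)$, and everything built from it, is determined by the data outside line $l$.

(b) For every $F$, we have $q_l^\top(S^\star+E^{(l)}(F))=0$. The columns of $F^{0,(l)}$ lie in the range of $S^\star+E^{(l)}(0)$, so $q_l^\top F^{0,(l)}=0$. For $G=[X;Y]$, the vector $q_l^\top\Gamma(G)$ equals $(q_l^\top G)X^\top X$ if $l\le n$ and $(q_l^\top G)Y^\top Y$ otherwise. Thus \eqref{eq:loo} preserves the identity $q_l^\top G=0$.

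It follows that $e_l^\top\Pi F^t=e_l^\top\Pi(F^t-F^{t,(l)}R)$ for every orthogonal $R$ and every $l$. Hence $\row{\Pi F^t}\le b_t$. The triangle inequality then gives $\row{\Pi F^{t,(l)}}\le2b_t$.

(c) The first bound follows from $\|T_l\|\le3$. Write $E=E(F)$. Its diagonal blocks vanish, so $q_l^\top Eq_l=0$ and
\[
(E-T_lET_l^\top)B=e_l\,q_l^\top EB+Eq_l\,e_l^\top B .
\]
The second term has Frobenius norm at most $2\|E\|\row B$. For the first, use $q_l=(e_l-(I-\Pi)e_l)/\Pi_{ll}$ to get $\|q_l^\top EB\|\le2\|e_l^\top EB\|+2\alpha\|E\|\|B\|$.\qed

\section{Proofs for spectral initialization}

\begin{lemma}\label{lem:pert}
Let $S,S'$ be dilations within $1/4$ of $S^\star$ in spectral norm, with spectral factors $F=\sqrt2\,Q\Lambda^{1/2}$ and $F'=\sqrt2\,Q'(\Lambda')^{1/2}$. Then $\dist(F,F')\le5\sqrt\kappa\,\fro{(S-S')Q'}$.
\end{lemma}

\begin{proof}
Let $(\lambda_i,u_i)$ and $(\lambda_j',u_j')$ be the eigenpairs in decreasing order. By Weyl's inequality, the first $r$ eigenvalues of either matrix lie in $[3/4,5\kappa/4]$ and the others are at most $1/4$. The array $\omega_{ij}=\langle u_i,u_j'\rangle^2$ is doubly stochastic, so $\sum_{i\le r<j}\omega_{ij}=\sum_{j\le r<i}\omega_{ij}$. We have
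\[
\dist(F,F')^2=\fro F^2+\fro{F'}^2-2\|F^\top F'\|_*,
\]
and $\|F^\top F'\|_*\ge\langle F^\top F',Q^\top Q'\rangle=2\sum_{i,j\le r}(\lambda_i\lambda_j')^{1/2}\omega_{ij}$. Therefore
\begin{align*}
\tfrac12\dist(F,F')^2&\le\sum_{i,j\le r}\Big(\sqrt{\lambda_i}-\sqrt{\lambda_j'}\Big)^2\omega_{ij}+\frac{5\kappa}2\sum_{j\le r<i}\omega_{ij}\\
&\le10\kappa\sum_{j\le r}\sum_{i\le2n}(\lambda_i-\lambda_j')^2\omega_{ij}=10\kappa\,\fro{(S-S')Q'}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:init}}

Write $F^{0,(l)}=\sqrt2\,Q^{(l)}(\Lambda^{(l)})^{1/2}$. We use Lemma~\ref{lem:conc} with $F=0$. In part (b) we condition on the data outside line $l$, which fixes $Q^{(l)}$. In part (c) we use \eqref{eq:floor} and $\sigma_0\le\|M^\star\|_\infty$. With probability $1-O(n^{-9})$, for all $l$,
\begin{gather*}
\|E(0)\|\lesssim\gamma,\qquad\|e_l^\top E(0)Q^{(l)}\|\lesssim\gamma\row{Q^{(l)}},\\
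\fro{E(0)F^\star}\lesssim(\sigma+\|M^\star\|_\infty)\sqrt{n/p}\,\fro{F^\star}.
\end{gather*}
In particular, $E(0)$ and every $E^{(l)}(0)$ have norm at most $1/4$.

Apply Lemma~\ref{lem:pert} with $S=S^\star+E(0)$ and $S'=S^\star$. With $Q^\star=F^\star(2\Sigma^\star)^{-1/2}$, it gives
\[
\dist(F^0,F^\star)\le5\sqrt\kappa\,\fro{E(0)Q^\star}\le5\sqrt\kappa\,\min\big\{\sqrt r\,\|E(0)\|,\ \fro{E(0)F^\star}\big\}.
\]
The first bound is at most $d$ for large $C_2$, and the second yields \eqref{eq:init}.

Since $2\Lambda^{(l)}\succeq I$, Lemma~\ref{lem:loo}(b) and \eqref{eq:split} give $\row{Q^{(l)}}\le2b_0+\alpha$. Now apply Lemma~\ref{lem:pert} with $S'=S^\star+E^{(l)}(0)$, followed by Lemma~\ref{lem:loo}(c):
\[
b_0\le5\sqrt\kappa\,\max_l\fro{(E(0)-E^{(l)}(0))Q^{(l)}}\lesssim\sqrt\kappa\,\gamma\,(\alpha+b_0).
\]
As $\sqrt\kappa\,\gamma\ll1$, this gives $b_0\lesssim\sqrt\kappa\,\gamma\alpha$. Hence $b_0\le\alpha d$ for large $C_2$.\qed

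\section{Technical lemmas}\label{app:tech}

We use the matrix Bennett--Bernstein inequality \citep[Theorem~6.1, applied to dilations]{Tropp}. Let $Z_k$ be independent centered $n_1\times n_2$ random matrices with $\|Z_k\|\le b$. Suppose that $\|\sum_k\EE Z_kZ_k^\top\|$ and $\|\sum_k\EE Z_k^\top Z_k\|$ are at most $v$. Then, for $s>0$,
\begin{equation}\label{eq:bennett}
\PP\Big(\Big\|\sum_kZ_k\Big\|\ge s\Big)\le(n_1+n_2)\min\Big\{\exp\Big(\frac{-s^2/2}{v+bs/3}\Big),\ \Big(\frac{ev}{bs}\Big)^{s/b}\Big\}.
\end{equation}
In particular, if $n_1,n_2\le2n$, then with probability $1-O(n^{-11})$,
\begin{equation}\label{eq:bern}
\Big\|\sum_kZ_k\Big\|\lesssim\sqrt{v\log n}+b\log n .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $F,B\in\R^{2n\times r}$ be deterministic. Suppose that $D=D(F)$ satisfies $\|D\|_\infty\le\tau/2$ and that its rows and columns have norm at most $\nu\sqrt n$. (This covers $F=0$ and all $F\in\cR$.) Put $w=(\sigma+\|D\|_\infty)\sqrt{n/p}\,\fro B$. Then $\EE\fro{E(F)B}^2\le2w^2$, and with probability $1-O(n^{-10})$:
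\begin{enumerate}
\item[(a)] $\|E(F)\|\lesssim\gamma$;
\item[(b)] $\|e_l^\top E(F)B\|\lesssim\gamma\row B$ for each $l$;
\item[(c)] $\fro{E(F)B}\lesssim w+(\tau/p)\sqrt{\log n}\,\row B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E(F)=\cS(W)$, where the entries $W_{ij}=p^{-1}\delta_{ij}\psi_\tau(D_{ij}+\varepsilon_{ij})-D_{ij}$ are independent. Since $|\psi_\tau(x)-x|=(|x|-\tau)_+$, \eqref{eq:tau} gives
\[
|\EE W_{ij}|\le\EE(|\varepsilon_{ij}|-\tau/2)_+\le\frac{\sigma^2}{2\tau}\le\frac\sigma{\sqrt{np}} .
\]
So the absolute row sums of $\EE E(F)$, and hence its spectral norm, are at most $\sigma\sqrt{n/p}$. The mean therefore satisfies (a)--(c), and it remains to treat $\bar E=E(F)-\EE E(F)$. Note that
\[
\operatorname{Var}W_{ij}\le\frac{D_{ij}^2+\sigma^2}p,\qquad|W_{ij}-\EE W_{ij}|\le\frac{2\tau}p\lesssim\nu\sqrt{\frac np}.
\]
The variances in any row or column sum to at most $2n\nu^2/p$. Applying \eqref{eq:bern} to $\sum_{ij}(W_{ij}-\EE W_{ij})e_ie_j^\top$ gives (a), and applying it to $\sum_j\bar E_{lj}\,e_j^\top B$ gives (b).

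For (c), let $\xi_l=\|e_l^\top\bar EB\|$. Then $\EE\xi_l^2\le w^2/n$ and $\sum_{l\le2n}\EE\xi_l^2\le w^2$. The latter bound, with the bound on the mean, gives $\EE\fro{E(F)B}^2\le2w^2$. Put $b=(2\tau/p)\row B+wn^{-1/4}$. The second bound in \eqref{eq:bennett}, with $v=w^2/n\le b^2/\sqrt n$, yields $\PP(\xi_l\ge24b)\le2n^{-11}$. So we may replace each $\xi_l$ by $\min\{\xi_l,24b\}$.

Within each of the two blocks of $n$ indices, the squares of these truncated variables are independent. They are bounded by $576b^2$, with total mean at most $w^2$ and total variance at most $576b^2w^2$. The scalar case of \eqref{eq:bern} gives
\[
\sum_l\xi_l^2\lesssim w^2+b^2\log n\lesssim w^2+(\tau/p)^2\row B^2\log n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:samp}
Let $A=\cS((1-\delta_{ij}/p)_{ij})$, and let $A_l$ be the diagonal matrix formed from its $l$th row. With probability $1-O(n^{-10})$, for all $l$,
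\[
\|A\|\lesssim\sqrt{(n\log n)/p},\qquad\|F^{\star\top}A_lF^\star\|\lesssim\zeta,\qquad|\tr A_l|\lesssim n,
\]
and line $l$ contains $O(\log n)$ indices with $\delta_{ij}=1$ and $|\varepsilon_{ij}|>\tau/2$.
\end{lemma}

\begin{proof}
The variables $1-\delta_{ij}/p$ are centered, and their absolute values and variances are at most $1/p$. The three displayed bounds follow from \eqref{eq:bern}, using $\row{F^\star}^2\le\kappa\alpha^2$ and $np\ge\log n$. By Chebyshev's inequality and \eqref{eq:tau}, each index is counted in the last claim with probability at most $4p\sigma^2/\tau^2\le4/n$. So \eqref{eq:bern} applies with $v=4$ and $b=1$.
\end{proof}

\section{Proofs for very small noise}

The results proved here are not used in the proof of Theorems~\ref{thm:simple} and~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop}}

Here $F^\star=\mathbf 1/\sqrt n\in\R^{2n}$ and $\sigma_0=\sqrt{(\log n)/2}\,/(n^2\sqrt p)$. Thus $\sigma\sqrt{n/p}\le n^{-1/2}$, and \eqref{eq:cond} holds for large $n$. Put
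\[
N=(20L)^2,\qquad\lambda=c_L^2\log n,\qquad h=\sigma n\sqrt{p/\lambda}\le1/n\le\tau .
\]
Let $\varepsilon_{ij}$ take each of the values $\pm h$ with probability $\lambda/(2n^2p)$, and be zero otherwise. Its variance is $\sigma^2$.

Let $J$ be the number of rows with exactly one observed nonzero noise value. It is binomial with parameters $n$ and $\pi=(\lambda/n)(1-\lambda/n^2)^{n-1}\in[\lambda/(2n),\lambda/n]$. For large $n$, the integer $k=\lceil N\lambda\rceil$ is at most $2N\lambda$. Hence
\[
\PP(J=k)\ge(n\pi/k)^k(1-\pi)^n\ge(4N)^{-2N\lambda}e^{-2\lambda}\ge n^{-1/2},
\]
if $c_L$ is small enough. Each such row contributes an entry $\pm h/(2p\sqrt n)$ to $\nabla f(F^\star)$. So, when $J=k$,
\[
\fro{\nabla f(F^\star)}\ge\frac h{2p}\sqrt{\frac kn}\ge10L\sigma\sqrt{\frac np}.
\]

With probability at least $1/n$, the event of Section~\ref{sec:ind} holds as well, with $t_0=n^3+1$. By \eqref{eq:lin} and $\|\cH\|\le3$,
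\begin{equation}\label{eq:gradlip}
\big|\fro{\nabla f(F^t)}-\fro{\nabla f(F^\star)}\big|\le4\dist(F^t,F^\star).
\end{equation}
In particular $\fro{F^{t+1}-F^t}\lesssim d\ll1\le\fro{F^t}$. The only rotations in rank one are $\pm1$, so $\dist(F^{t+1},F^t)=\eta\fro{\nabla f(F^t)}$. By Lemma~\ref{lem:contr}, this distance is at most $\rho^t\dist(F^1,F^0)\le\rho^t$. Since $\eta\ge1/n$, \eqref{eq:gradlip} gives
\[
\dist(F^t,F^\star)\ge\tfrac52L\sigma\sqrt{n/p}-n\rho^t .
\]
At $t=n^3$ we have $n\rho^t\le ne^{-n^2/20}=o(\sigma)$. The claim follows because $\fro{F^\star}=\sqrt2$ and $\dist(F^0,F^\star)\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:decay}}

Put $\nu_t=\sigma+\rho^tm$, and define $\gamma_t$, $d_t$ and $\cR_t$ from $\nu_t$ as before. The pair $(\nu_t,\tau_t)$ satisfies \eqref{eq:tau} and \eqref{eq:small}. These are the only properties of $(\nu,\tau)$ used in Lemmas~\ref{lem:contr} and~\ref{lem:samp}, and in Lemma~\ref{lem:conc} for $F\in\cR$. The initialization is unchanged, so Lemma~\ref{lem:init} still applies. Lemma~\ref{lem:loo} also holds when the auxiliary sequences use the thresholds $\tau_t$.

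Take a union bound over $t\le t_0$, and run the induction of Section~\ref{sec:ind} with $d_t$ in place of $d$. Step $t$ produces the bounds $\rho d_t$ and $\rho\alpha d_t$. The induction closes because $\rho d_t\le d_{t+1}$.

With $\tau_t$ in place of $\tau$, inequality \eqref{eq:floor} holds with $\rho^t\sigma_0$ in place of $\sigma_0$. So \eqref{eq:rec1} and Lemma~\ref{lem:conc}(c) give
\[
\dist(F^{t+1},F^\star)\le(1-\eta/10)\dist(F^t,F^\star)+O(\eta)\,(\sigma+\rho^t\sigma_0)\sqrt{n/p}\,\fro{F^\star}.
\]
The theorem follows by iteration, since $\eta\sum_{s<t}(1-\eta/10)^{s}\le10$ and $\eta\sum_{s<t}(1-\eta/10)^{t-1-s}\rho^s\le20\rho^t$.\qed

\end{document}
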